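\documentclass[aps,onecolumn,superscriptaddress]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Extracting mass hierarchy information from neutrino mass splitting in matter of arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign of $|\Delta m^2_{ee}|-|\Delta m^2_{\mu\mu}|$ gives the neutrino mass hierarchy in vacuum, but not for neutrinos that cross the Earth. We derive the sum rule that replaces this criterion for an arbitrary density profile and an arbitrary mixture of $\nu_\mu$ and $\bar\nu_\mu$. Its remainder is of second order in $\sin^2\theta_{13}$ and $\alpha=\Delta m^2_{21}/|\Delta m^2_{ee}|$, uniformly in the profile. The rule contains the known vacuum and above-resonance formulas and stays finite at the resonance. At this order and for maximal $\theta_{23}$, no profile brings the two hierarchies closer than vacuum does when neutrinos and antineutrinos have equal weight. No profile reverses their order when the neutrino fraction is between 0.12 and 0.88, while a fraction of 0.10 allows a reversal. We also prove an inequality to all orders. For $t=|\Delta m^2_{ee}|L/2E\le2$, the charge-averaged survival probability lies above its value at $\Delta m^2_{21}=0$ in normal hierarchy and below it in inverted hierarchy, by at least $0.033\,\alpha\,t\sin t$, for every profile and every {\it CP} phase.
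\end{abstract}

\maketitle

\section{\label{sec1}INTRODUCTION}
Oscillation experiments have measured the solar mass splitting and the size of the atmospheric mass splitting to about one percent. What remains unsettled is whether the masses follow the normal hierarchy~(NH), $m_1<m_2<m_3$, or the inverted hierarchy~(IH), $m_3<m_1<m_2$. We write $\Delta m^2_{ij}=m_i^2-m_j^2$, and set $\sigma=+1$ for NH and $\sigma=-1$ for IH.

The use of precise disappearance measurements for this purpose was proposed in Refs.~\cite{NPZ,GJK}. Zhang and Ma applied it to early data and obtained p-values of 62\% for NH and 55\% for IH~\cite{ZM}. The method was later cast as a sum rule~\cite{PZ}. With the JUNO data it disfavors IH at about two standard deviations~\cite{JUNO,MP}. Its extension to atmospheric neutrinos was studied numerically in Ref.~\cite{BS}. Atmospheric data combined with JUNO now dominate the preference for NH~\cite{global}, and one such analysis reports 3.9 standard deviations~\cite{Jin}.

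Reactor experiments determine $\Delta m^2_{ee}=\cos^2\theta_{12}\Delta m^2_{31}+\sin^2\theta_{12}\Delta m^2_{32}$, and $\nu_\mu$ disappearance determines another combination, $\Delta m^2_{\mu\mu}$. We use the abbreviations
\begin{gather}
s=\sin\theta_{13},\quad c=\cos\theta_{13},\quad r=\tan\theta_{23},\quad D=r-1/r,\nonumber\\
C=\cos2\theta_{12},\quad B=s\sin2\theta_{12},\quad \alpha=\Delta m^2_{21}/|\Delta m^2_{ee}|.
\end{gather}
In vacuum and to first order in $s$, the two splittings are related by~\cite{NPZ}
\begin{equation}
|\Delta m^2_{ee}|-|\Delta m^2_{\mu\mu}|=\sigma\,\Delta m^2_{21}\,(C-Br\cos\delta). \label{vac}
\end{equation}
For numerical examples we take the JUNO values $\sin^2\theta_{12}=0.3036$ and $\Delta m^2_{21}=7.388\times10^{-5}~\mbox{eV}^2$, as quoted in Ref.~\cite{BT}, with $s^2=0.022$ and $|\Delta m^2_{ee}|=2.5\times10^{-3}~\mbox{eV}^2$. In units of $10^{-5}~\mbox{eV}^2$,
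\begin{equation}
C\Delta m^2_{21}=2.902,\qquad B\Delta m^2_{21}=1.008,\qquad s^2|\Delta m^2_{ee}|=5.5. \label{num}
\end{equation}
We assume $0.42\le\sin^2\theta_{23}\le0.58$ throughout, so that $0.8509<r<1.1752$ and $|D|<0.3242$. The bracket in Eq.~(\ref{vac}) is then positive for every {\it CP} phase $\delta$, and the sign of the left side gives the hierarchy. This is the criterion on which Ref.~\cite{ZM} rests.

Matter can shift $|\Delta m^2_{\mu\mu}|$ by an amount of order $s^2|\Delta m^2_{ee}|$, the largest entry in Eq.~(\ref{num}). The shift is small at accelerator baselines~\cite{DP}. Effective splittings in matter are discussed in Ref.~\cite{Minakata}. The work closest to ours is that of Cerrone and Grassi~\cite{CG}, who extend the sum rule to atmospheric detectors as a weighted average over bins and evaluate it numerically in a standard Earth model. They show that the dependence on $\delta$ nearly disappears above the resonance. In that region they also give a closed form for the offset between the hierarchies, whose matter term is, to leading order,
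\begin{equation}
\pm2s^2|\Delta m^2_{ee}|\,\frac{\hat A}{\hat A^2-1},\qquad \hat A=\frac{2EV}{|\Delta m^2_{ee}|}. \label{CGeq}
\end{equation}
Here $V$ is the path-averaged matter potential and the upper sign refers to neutrinos. This expression fails at the resonance and does not describe a varying density.

In this article we derive one closed formula for every density profile, of which Eqs.~(\ref{vac}) and (\ref{CGeq}) are limits~(Sec.~\ref{sec2}). We use it to find how far matter can close the gap between the hierarchies~(Sec.~\ref{sec3}). We then prove a hierarchy criterion in arbitrary matter that involves no truncation~(Sec.~\ref{sec4}). Perturbative amplitudes for arbitrary profiles are known~\cite{AJLOS,AMS}. To our knowledge the sum rule, its bounds and the all-orders inequality are new.

\section{\label{sec2}ANALYSIS OF MASS SPLITTING IN MATTER}
Let $x\in[0,1]$ be the position in units of the baseline $L$, and let $V(x)$ be any real integrable potential. We define
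\begin{equation}
t=\frac{|\Delta m^2_{ee}|L}{2E},\qquad \Phi(x)=L\int_0^xV(y)\,dy,\qquad f(k)=\int_0^1e^{i\Phi(x)-ikx}dx.
\end{equation}
A sample with a fixed neutrino fraction $w$ measures $wP(\nu_\mu\to\nu_\mu)+(1-w)P(\bar\nu_\mu\to\bar\nu_\mu)$. If the first minimum of this probability is at $t=t_*$, a two-flavor reading of its position gives
\begin{equation}
|\Delta m^2_{\mu\mu}|=\frac{\pi}{t_*}\,|\Delta m^2_{ee}|. \label{def}
\end{equation}
We take Eq.~(\ref{def}) as the definition of the effective splitting in matter.

Rotating away $\theta_{23}$ and $\delta$ leads to a basis $e,a,b$ in which the Hamiltonian is real. With $|3\rangle=s|e\rangle+c|b\rangle$ and $|n\rangle=c|e\rangle-s|b\rangle$, the Hamiltonian for neutrinos in NH is exactly~\cite{MinakataParke}
\begin{equation}
H=t\Big[|3\rangle\langle3|+\epsilon C\big(|a\rangle\langle a|-1\big)+\lambda\big(|n\rangle\langle a|+|a\rangle\langle n|\big)\Big]+\Phi'(x)|e\rangle\langle e|, \label{H}
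\end{equation}
up to a multiple of the identity. Here $\epsilon=\alpha$ and $\lambda=\frac12\epsilon\sin2\theta_{12}$. In terms of the evolution matrix $S$, the survival probability is
\begin{equation}
P=\tfrac12\sin^22\theta_{23}\;Q,\qquad Q=\tfrac12|z|^2,\qquad z=\frac{S_{aa}}{r}+rS_{bb}+e^{-i\delta}S_{ab}+e^{i\delta}S_{ba}. \label{PQ}
\end{equation}
Antineutrinos follow from $(\Phi,\delta)\to(-\Phi,-\delta)$. In IH the term $|3\rangle\langle3|$ changes sign. Since $H\to-H$ only conjugates $S$, as in the degeneracy of Ref.~\cite{CS}, this is equivalent to $(\epsilon,\Phi,\delta)\to(-\epsilon,-\Phi,-\delta)$. All cases are therefore covered by Eq.~(\ref{H}) with $\epsilon=\sigma\alpha$. A subscript $\pm$ denotes evaluation at $(\pm\Phi,\pm\delta)$, and the sample average of a quantity $Y$ is
\begin{equation}
\langle Y\rangle=wY_\sigma+(1-w)Y_{-\sigma}. \label{avg}
\end{equation}

At $\lambda=0$ the state $a$ decouples. Let $W(x,y)$ be the unitary evolution matrix of the remaining $e$--$b$ system, and put $T=(c^2-\epsilon C)t$. The evolution equation gives
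\begin{gather}
W_{eb}(x,0)=-isct\int_0^xe^{-i[\Phi(x)-\Phi(y)]-i(s^2-\epsilon C)t(x-y)}\,W_{bb}(y,0)\,dy, \label{Web}\\
\partial_x\big[e^{iTx}W_{bb}(x,0)\big]=-isct\,e^{iTx}W_{eb}(x,0).
\end{gather}
From $|W_{bb}|\le1$ we obtain in turn
\begin{equation}
|W_{eb}(x,0)|\le sctx,\qquad |W_{bb}(x,0)-e^{-iTx}|\le\tfrac12(sctx)^2. \label{Wb}
\end{equation}
The same bounds hold for $W_{be}(1,x)$ and $W_{bb}(1,x)$ with $x\to1-x$. The quantity $u=e^{iT}W_{bb}(1,0)$ is independent of $\epsilon$, which enters $W$ only through an overall phase. One iteration gives
\begin{equation}
u=1+u_1+{\cal O}(s^4),\qquad u_1=-s^2t^2\iint_{y<x}e^{it(x-y)-i[\Phi(x)-\Phi(y)]}. \label{u1}
\end{equation}
Double integrals run over $(x,y)\in[0,1]^2$, with any restriction shown.

We now expand in $\lambda$,
\begin{gather}
z=\frac1r+re^{-iT}u+X+R,\\
X=-i\lambda t\int_0^1\Big[e^{-i\delta}\langle n|W(x,0)|b\rangle+e^{i\delta}\langle b|W(1,x)|n\rangle\Big]dx.
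\end{gather}
By unitarity, the remainder of $S$ after first order has norm at most $\lambda^2t^2/2$. Together with Eq.~(\ref{Wb}), this gives
\begin{equation}
|R|\le\tfrac12(r+1/r)\lambda^2t^2,\qquad |X|\le\alpha B\,(t+t^2/2). \label{RX}
\end{equation}
In $X$ we insert Eq.~(\ref{Web}) and its analogue for $W_{be}$, replace $W_{bb}$ by its free phase, and drop the phase proportional to $s^2-\epsilon C$. The result is
\begin{equation}
X_0=\frac{\epsilon B}{2}\Big[\frac{2t}{T}(1-e^{-iT})\cos\delta-c^2t^2\iint e^{-i(T\xi+\chi)}\Big], \label{X0}
\end{equation}
where
\begin{equation}
\xi=\begin{cases}y,&y<x,\\1-y,&y>x,\end{cases}\qquad \chi=\mbox{sgn}(x-y)\,[\delta+\Phi(x)-\Phi(y)].
\end{equation}
The variable $\xi$ has density $2(1-\xi)$ on $[0,1]$. Equation~(\ref{Wb}) and $|e^{i\theta}-1|\le|\theta|$ bound the error of these replacements by
\begin{equation}
|X-X_0|\le\alpha B\Big[\big(s^2c^2+|s^2-\epsilon C|\big)\frac{t^3}{6}+s^2c^2\frac{t^4}{24}\Big]. \label{XX0}
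\end{equation}
With $\zeta=1/r+re^{-iT}$, we have the exact identity
\begin{gather}
Q=\tfrac12\big(r^{-2}+r^2|u|^2\big)+\mbox{Re}(e^{-iT}u)+\mbox{Re}(\zeta^*X_0)+{\cal E}, \label{Q}\\
{\cal E}=\mbox{Re}\big[\zeta^*(X-X_0+R)\big]+r\,\mbox{Re}\big[e^{iT}(u^*-1)(X+R)\big]+\tfrac12|X+R|^2. \label{E}
\end{gather}

Let $\kappa=\alpha+s^2$. The bounds above give ${\cal E}={\cal O}(\kappa^2)$, so that
\begin{eqnarray}
Q&=&\tfrac12(r^{-2}+r^2)+\cos T+\mbox{Re}\big[(r^2+e^{-it})u_1\big]-\epsilon BD(1-\cos t)\cos\delta\nonumber\\
&&-\frac{\epsilon B}{2}t^2\iint\Big[\frac{\cos(t\xi+\chi)}{r}+r\cos(t-t\xi-\chi)\Big]+{\cal O}(\kappa^2). \label{Qexp}
\end{eqnarray}
None of the error bounds depends on $V$. They hold up to constant factors for complex $|t|\le5$ as well, because $V$ contributes only phases. By Cauchy's estimate, the first two $t$ derivatives of the remainder are also ${\cal O}(\kappa^2)$ on $[0,4]$, uniformly in $V$. For small $\kappa$ the first minimum is thus nondegenerate and lies at $t_*=\pi+{\cal O}(\kappa)$.

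We differentiate Eq.~(\ref{Qexp}) in this neighborhood and use $\mbox{Re}\,u_1=-\frac12s^2t^2|f(t)|^2$. This yields
\begin{equation}
\frac{dQ}{dt}=t-\pi-\pi s^2\big[1-F+(r^2-1)K\big]-\pi\epsilon\,(C-BG)+{\cal O}(\kappa^2),
\end{equation}
where
\begin{eqnarray}
F&=&\pi\iint_{y<x}\sin\big[\pi(x-y)-\Phi(x)+\Phi(y)\big], \label{F}\\
K&=&\frac1{2\pi}\frac{d}{dk}\Big[k^2|f(k)|^2\Big]_{k=\pi}, \label{K}\\
G&=&\iint\big[h(\xi)\sin(\pi\xi+\chi)+D\cos(\pi\xi+\chi)\big],\qquad h(\xi)=\frac\pi2\Big[r(1-\xi)+\frac\xi r\Big]. \label{G}
\end{eqnarray}
Setting $\langle dQ/dt\rangle=0$, we arrive at the sum rule in matter,
\begin{eqnarray}
|\Delta m^2_{ee}|-|\Delta m^2_{\mu\mu}|&=&\sigma\,\Delta m^2_{21}\big(C-B\langle G\rangle\big)\nonumber\\
&&+\,s^2|\Delta m^2_{ee}|\,\big\langle1-F+(r^2-1)K\big\rangle+{\cal O}(\kappa^2)|\Delta m^2_{ee}|. \label{rule}
\end{eqnarray}
The constant in the remainder is independent of the profile, of $\delta$ and of $w$.

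In vacuum the integrals give $F=1$, $K=0$ and $G=r\cos\delta$, and Eq.~(\ref{vac}) is recovered. In uniform matter $\Phi(x)=\pi vx$, where $v$ equals $\hat A$ at the minimum to leading order. For $\theta_{23}=45^\circ$ we then find
\begin{gather}
F_\pm=\frac1{1\mp v}\mp\frac{\sin\pi v}{\pi(1\mp v)^2},\qquad G_\pm=\frac{\sin\pi v}{\pi v(1\mp v)}\cos\delta,\\
F_--F_+=\frac{2v}{v^2-1}+\frac{2(1+v^2)\sin\pi v}{\pi(v^2-1)^2}. \label{dF}
\end{gather}
The first term of Eq.~(\ref{dF}) reproduces Eq.~(\ref{CGeq}). The second cancels its pole, leaving the value $1/2$ at $v=1$. The decay of $G_\pm$ at large $v$ is the loss of $\delta$ dependence found in Ref.~\cite{CG}.

Some values are listed in Table~\ref{tab}. In each of the three matter rows the difference is positive for both hierarchies, so the vacuum criterion would indicate NH in either case.

\begin{table}[h]
\caption{$|\Delta m^2_{ee}|-|\Delta m^2_{\mu\mu}|$ from the leading terms of Eq.~(\ref{rule}), rounded, in units of $10^{-5}~\mbox{eV}^2$. We take uniform matter, $\theta_{23}=45^\circ$, and $w=2/3$, which is typical of atmospheric samples. For an electron fraction of $1/2$, one unit of $v$ corresponds to $\rho L=1.6\times10^4~\mbox{km\,g/cm}^3$.}\label{tab}
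\begin{ruledtabular}
\begin{tabular}{cccc}
$v$ & Normal hierarchy & Inverted hierarchy & Smallest gap\\
\hline
0 & $2.9-1.0\cos\delta$ & $-2.9+1.0\cos\delta$ & 3.8\\
1 & $7.5-0.7\cos\delta$ & $0.8+0.3\cos\delta$ & 5.7\\
2 & $11.5$ & $3.2$ & 8.2\\
3 & $9.8$ & $2.6$ & 7.2\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{\label{sec3}BOUNDS FOR ARBITRARY DENSITY PROFILES}
The power of the method is set by the gap
\begin{equation}
\Gamma=|\Delta m^2_{\mu\mu}|_{\rm IH}-|\Delta m^2_{\mu\mu}|_{\rm NH}.
\end{equation}
We take $|\Delta m^2_{ee}|$, $\Delta m^2_{21}$ and the mixing angles to be the same in both hierarchies, and let the two {\it CP} phases be unrelated. All statements in this section hold up to the remainder in Eq.~(\ref{rule}), which we omit. From Eqs.~(\ref{avg}) and (\ref{rule}),
\begin{eqnarray}
\Gamma&=&\Delta m^2_{21}\big[2C-B\langle G\rangle_{\rm NH}-B\langle G\rangle_{\rm IH}\big]\nonumber\\
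&&+\,(2w-1)s^2|\Delta m^2_{ee}|\big[F_--F_++(r^2-1)(K_+-K_-)\big]. \label{gap}
\end{eqnarray}
We bound $F$, $K$ and $G$ in turn, writing $f_0=|f(0)|\le1$.

Equation~(\ref{F}) is a quadratic form in $e^{i\Phi}$,
\begin{equation}
F=\iint e^{-i\Phi(x)}\,{\cal K}(x-y)\,e^{i\Phi(y)},\qquad {\cal K}(\ell)=\frac{\pi}{2i}\,\mbox{sgn}(\ell)\,e^{i\pi\ell}.
\end{equation}
Since ${\cal K}(\ell-1)={\cal K}(\ell)$ for $0<\ell<1$, the kernel is a periodic convolution. Its eigenfunctions are $e^{2\pi ijx}$ with integer $j$, and its eigenvalues are $\int_0^1{\cal K}(\ell)e^{-2\pi ij\ell}d\ell=1/(1-2j)$. Parseval's identity gives
\begin{equation}
F_\pm=\sum_{j}\frac{p_j}{1\mp2j},\qquad p_j=|f(2\pi j)|^2,\qquad\sum_jp_j=1.
\end{equation}
The coefficient of $p_j$ is $1/(1-4j^2)$ in $(F_++F_-)/2$ and $4j/(4j^2-1)$ in $F_--F_+$. Hence
\begin{equation}
|F_\pm|\le1,\qquad-\frac13\le\frac{F_++F_-}{2}\le1,\qquad|F_--F_+|\le\frac43(1-f_0^2). \label{Fb}
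\end{equation}
These bounds are sharp. They are reached in vacuum or in uniform matter with $v=2$, which is the magic baseline~\cite{HW}.

For $K$, Eq.~(\ref{K}) with $\ell=x-y$ gives $K_+-K_-=\iint\sin[\Phi(x)-\Phi(y)]\,(2\sin\pi\ell+\pi\ell\cos\pi\ell)$. Therefore
\begin{equation}
|K_+-K_-|\le\int_0^12(1-\ell)\big(2\sin\pi\ell+\pi\ell|\cos\pi\ell|\big)d\ell=1+\frac8{\pi^2}. \label{Kb}
\end{equation}

For $G$ we write $h(\xi)=\frac\pi2[1/\sin2\theta_{23}+D(\frac12-\xi)]$. The terms proportional to $D$ are at most $|D|(1+\pi^2/48)^{1/2}<1.1|D|$ in modulus, by the Cauchy--Schwarz inequality and $\iint(\frac12-\xi)^2=\frac1{12}$. The remaining term factorizes, as the interference terms of Ref.~\cite{AMS} do:
\begin{equation}
\iint\sin(\pi\xi\pm\chi)=\pm\,\mbox{Im}\big[e^{i\delta}f(0)f(\pm\pi)^*\big]. \label{fact}
\end{equation}
Aligning the phases of $f(\pi)$ and $f(-\pi)$ shows that, for some angle $\vartheta$,
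\begin{equation}
|f(\pi)|+|f(-\pi)|\le\int_0^12|\cos(\pi x+\vartheta)|\,dx=\frac4\pi. \label{fb}
\end{equation}
Each of the signs $\pm$ carries total weight one in $\langle G\rangle_{\rm NH}+\langle G\rangle_{\rm IH}$. Collecting Eqs.~(\ref{gap}) and (\ref{Fb})--(\ref{fb}), we obtain for every profile and all {\it CP} phases
\begin{eqnarray}
\Gamma&\ge&2\Delta m^2_{21}\Big[C-\frac{Bf_0}{\sin2\theta_{23}}-1.1B|D|\Big]\nonumber\\
&&-\,|2w-1|\,s^2|\Delta m^2_{ee}|\Big[\frac43(1-f_0^2)+\Big(1+\frac8{\pi^2}\Big)|r^2-1|\Big]. \label{main}
\end{eqnarray}
For $\theta_{23}=45^\circ$ this is an equality at both ends of the range of $f_0$. The case $f_0=1$ is vacuum with vanishing phases, and the case $f_0=0$ is $v=2$ with $w\le1/2$.

We can now minimize over $f_0$. For $\theta_{23}=45^\circ$, let $M=\frac43|2w-1|s^2|\Delta m^2_{ee}|$ and $N=B\Delta m^2_{21}$. Then
\begin{equation}
\Gamma\ge2C\Delta m^2_{21}-\begin{cases}2N,&M\le N,\\ M+N^2/M,&M>N.\end{cases} \label{min}
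\end{equation}
With Eq.~(\ref{num}), vacuum is the least favorable of all profiles for $|2w-1|\le0.13$. The gap is positive in every profile for $0.12\le w\le0.88$. The lower limit is nearly optimal, because $v=2$ gives $\Gamma=2C\Delta m^2_{21}-M<0$ for $w\le0.10$. For $w=2/3$, Eq.~(\ref{min}) gives $\Gamma\ge2.9\times10^{-5}~\mbox{eV}^2$. The same minimization of Eq.~(\ref{main}) gives $\Gamma\ge0.9\times10^{-5}~\mbox{eV}^2$ over our whole range of $\theta_{23}$.

In uniform matter the sign of the matter term is fixed. Redheffer's inequality~\cite{Redheffer} states that $\sin(\pi v)/(\pi v)\ge(1-v^2)/(1+v^2)$ for all real $v$. For $v>0$ this says precisely that Eq.~(\ref{dF}) is nonnegative. Thus, at $\theta_{23}=45^\circ$, a sample with $w\ge1/2$ has $\Gamma\ge2\Delta m^2_{21}(C-B)$ at every density.

For $w=1/2$ the dependence on $\theta_{23}$ can be sharpened. Here $\langle G\rangle=\iint g(\xi)\cos\chi$, with $g=h\sin\pi\xi+D\cos\pi\xi$ and $\iint g=r$. Hence $|\langle G\rangle|\le r+2\iint\max(-g,0)$. We use $\pi h>4.19$ and $\tan\theta\ge\theta$ on $[0,\pi/2)$.

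If $D\ge0$, the negative part of $g$ is at most $\max[D-4.19(1-\xi),0]$, which adds at most $2D^3/(3\times4.19^2)<0.002$ to $r$. If $D<0$, it is at most $\max(|D|-4.19\xi,0)$, which adds at most $2D^2/4.19<1-r$. Consequently,
\begin{equation}
\Gamma\ge2\Delta m^2_{21}\big[C-B\max(1,r)-0.002B\big]\qquad(w=1/2). \label{half}
\end{equation}
For $\theta_{23}\ge45^\circ$ this equals the smallest vacuum gap, apart from the last term.

\section{\label{sec4}ANALYSIS COMBINED WITH ALL HIGHER ORDERS}
Because Eq.~(\ref{Q}) is exact, it also gives a criterion at finite $\alpha$ and $\theta_{13}$. In addition to our range of $\theta_{23}$, we assume
\begin{equation}
0.020\le s^2\le0.024,\qquad0.285\le\sin^2\theta_{12}\le0.325,\qquad\alpha\le0.031,\qquad0<t\le2. \label{box}
\end{equation}
The last condition selects energies above about 1.6 times that of the first minimum. A bar denotes the average with $w=1/2$, and $\bar P_0$ and $\bar Q_0$ are the values at $\epsilon=0$ in the same profile. They depend neither on the hierarchy nor on $\delta$. From Eq.~(\ref{Q}),
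\begin{equation}
\bar Q-\bar Q_0=\mbox{Re}\big[(e^{-iT}-e^{-ic^2t})\bar u\big]+\mbox{Re}(\zeta^*\bar X_0)+\bar{\cal E}. \label{dQ}
\end{equation}
The assumed ranges imply
\begin{gather}
C\ge0.35,\quad B\le0.1452,\quad s^2c^2\le0.0235,\quad\alpha C\le0.0134,\quad|s^2-\epsilon C|\le0.0374,\nonumber\\
\lambda^2\le0.2194\,\alpha^2,\quad r+1/r\le2.0262,\quad0.9626\,t\le T\le t,\quad t/\sin T\le2.2.
\end{gather}
We estimate the three terms of Eq.~(\ref{dQ}) in units of $U=\alpha t\sin T$.

For the first term we use $e^{-iT}-e^{-ic^2t}=\int_T^{c^2t}ie^{-i\theta}d\theta$, where $c^2t-T=\sigma\alpha Ct$. With $\sin\theta\ge\sin T-|\theta-T|$ and Eq.~(\ref{Wb}),
\begin{equation}
\sigma\,\mbox{Re}\big[(e^{-iT}-e^{-ic^2t})\bar u\big]\ge\alpha Ct\Big[\sin T-\frac{\alpha Ct}{2}-\frac{s^2c^2t^2}{2}\Big]\ge0.326\,U. \label{t1}
\end{equation}

In the second term the average replaces $e^{-i\chi}$ by $\cos\chi$, so that
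\begin{gather}
\mbox{Re}(\zeta^*\bar X_0)=-\epsilon B\Big[\frac tTD(1-\cos T)\cos\delta+\frac{c^2t^2}{2}\iint q(\xi)\cos\chi\Big],\\
q(\xi)=\frac{\cos T\xi}{r}+r\cos(T-T\xi).
\end{gather}
The function $q$ is positive at $\xi=0$ and $\xi=1$, since $\cos T>-0.42$ and $r^{\pm2}>0.72$. It is a sinusoid on an arc shorter than $\pi$, so it is positive throughout. We may therefore bound $|\cos\chi|$ by one, which removes the profile. Using $\frac12T^2\iint q=rT\sin T-D(1-\cos T)$, we find
\begin{equation}
|\mbox{Re}(\zeta^*\bar X_0)|\le B\,\frac tT\Big[r+(|D|-D)\frac{\tan(T/2)}{T}\Big]U\le\frac{0.1452\times1.356}{0.9626}\,U\le0.205\,U. \label{t2}
\end{equation}
The bracket is largest at $T=2$ and $\sin^2\theta_{23}=0.42$.

For the third term, Eqs.~(\ref{Wb}), (\ref{RX}) and (\ref{XX0}) give
\begin{equation}
|X-X_0|\le0.0036\,\alpha t^2,\quad|R|\le0.0069\,\alpha t^2,\quad|X+R|\le0.305\,\alpha t,\quad|u-1|\le0.01175\,t^2.
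\end{equation}
Also $|\zeta|^2=D^2+4\cos^2(T/2)$, so $|\zeta|\le2.09\cos(T/2)$ and $|\zeta|\,t/\sin T\le2.55$. The three parts of Eq.~(\ref{E}) then add up to
\begin{equation}
|\bar{\cal E}|\le(0.027+0.019+0.004)\,U. \label{t3}
\end{equation}

Equations~(\ref{t1}), (\ref{t2}) and (\ref{t3}) give $\sigma(\bar Q-\bar Q_0)\ge0.071\,U$. By concavity of the sine, $\sin T\ge0.9626\sin t$. The prefactor in Eq.~(\ref{PQ}) is at least $0.4872$. We arrive at
\begin{eqnarray}
\mbox{NH:}\qquad\bar P-\bar P_0&\ge&+0.033\,\alpha\,t\sin t,\nonumber\\
\mbox{IH:}\qquad\bar P-\bar P_0&\le&-0.033\,\alpha\,t\sin t, \label{exact}
\end{eqnarray}
for every integrable potential and every $\delta$, with no term neglected.

In vacuum, $\bar P_0$ is a two-flavor probability with splitting $|\Delta m^2_{ee}|$, and it decreases with $t$ in this range. The inequality $\bar P>\bar P_0$ then means that the $\nu_\mu$ splitting is the smaller one. Equation~(\ref{exact}) is thus an exact extension of the criterion of Refs.~\cite{NPZ,ZM} to matter.

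\section{\label{sec5}DISCUSSIONS AND CONCLUSIONS}
Equation~(\ref{exact}) holds at each energy and on each trajectory. Its sign therefore survives any average with nonnegative weights over energies and directions with $t\le2$, provided neutrinos and antineutrinos are weighted equally. The sign and size of $V$ were never used, so it also holds with an arbitrary extra contribution to the $\nu_e$ potential. The profile is still needed to compute the reference value $\bar P_0$.

The results have two different levels of precision. Equation~(\ref{exact}) is proved with explicit constants, but it does not reach the oscillation minimum. Equation~(\ref{rule}) and the bounds of Sec.~\ref{sec3} concern the minimum, but we have not evaluated the constant in their remainder. The omitted terms have natural sizes $(s^4,\alpha s^2,\alpha^2)\times|\Delta m^2_{ee}|$, or about $(0.1\mbox{--}0.2)\times10^{-5}~\mbox{eV}^2$ each, so the thresholds on $w$ are leading-order values.

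We have fitted no data and claim no new significance for NH. A spectral fit uses more than the position of the minimum and depends on the detector response~\cite{CG}. The fits of Refs.~\cite{global,Jin} include matter numerically and are not affected by the failure of the vacuum criterion. Our results add a closed relation behind the comparison of splittings, and bounds over all profiles, which a calculation in one Earth model cannot supply.

In conclusion, we have extended the relation between $|\Delta m^2_{ee}|$ and $|\Delta m^2_{\mu\mu}|$ to matter of arbitrary density, including the resonance~[Eq.~(\ref{rule})]. For equal weights of neutrinos and antineutrinos and $\theta_{23}\ge45^\circ$, vacuum is essentially the least favorable medium for separating the hierarchies~[Eq.~(\ref{half})]. For unequal weights the possible loss is limited by Eq.~(\ref{main}), and a sample dominated by antineutrinos can reverse the order at the magic baseline. For $t\le2$, the charge-averaged probabilities of NH and IH lie on opposite sides of a common reference, to all orders and for every profile and {\it CP} phase~[Eq.~(\ref{exact})].

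\begin{thebibliography}{99}
\bibitem{NPZ} H.~Nunokawa, S.~J.~Parke, and R.~Zukanovich Funchal, Phys.\ Rev.\ D {\bf 72}, 013009 (2005).
\bibitem{GJK} A.~de Gouv\^ea, J.~Jenkins, and B.~Kayser, Phys.\ Rev.\ D {\bf 71}, 113009 (2005).
\bibitem{ZM} Y.~Zhang and B.-Q.~Ma, Mod.\ Phys.\ Lett.\ A {\bf 29}, 1450096 (2014).
\bibitem{PZ} S.~J.~Parke and R.~Zukanovich Funchal, arXiv:2404.08733.
\bibitem{JUNO} JUNO Collaboration, arXiv:2609.37895.
\bibitem{MP} P.~A.~N.~Machado and J.~P.~Pinheiro, arXiv:2611.13629.
\bibitem{BS} M.~Blennow and T.~Schwetz, JHEP {\bf 09}, 089 (2013).
\bibitem{global} {\it Global analysis of neutrino oscillations and mass ordering in the light of JUNO}, arXiv:2612.34662.
\bibitem{Jin} M.~Jin, C.~A.~Arg\"uelles, P.~Fern\'andez-Men\'endez, and I.~Mart\'inez-Soler, arXiv:2610.12208.
\bibitem{BT} M.~Beccaria and C.~A.~Ternes, arXiv:2606.13362.
\bibitem{DP} P.~B.~Denton and S.~J.~Parke, Phys.\ Rev.\ D {\bf 109}, 053002 (2024).
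\bibitem{Minakata} H.~Minakata, JHEP {\bf 05}, 043 (2017); arXiv:2611.32481.
\bibitem{CG} V.~Cerrone and M.~Grassi, arXiv:2611.21252, in particular Eq.~(4.2) and Sec.~4.2.
\bibitem{AJLOS} E.~K.~Akhmedov, R.~Johansson, M.~Lindner, T.~Ohlsson, and T.~Schwetz, JHEP {\bf 04}, 078 (2004).
\bibitem{AMS} E.~K.~Akhmedov, M.~Maltoni, and A.~Yu.~Smirnov, JHEP {\bf 06}, 072 (2008).
\bibitem{MinakataParke} H.~Minakata and S.~J.~Parke, JHEP {\bf 01}, 180 (2016).
\bibitem{CS} P.~Coloma and T.~Schwetz, Phys.\ Rev.\ D {\bf 94}, 055005 (2016).
\bibitem{HW} P.~Huber and W.~Winter, Phys.\ Rev.\ D {\bf 68}, 037301 (2003).
\bibitem{Redheffer} R.~Redheffer, Problem 5642, Amer.\ Math.\ Monthly {\bf 76}, 422 (1969); solution by J.~P.~Williams, {\it ibid.}\ {\bf 76}, 1153 (1969).
\end{thebibliography}

\end{document}
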